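# On the Instance Optimality of Caching and Coded Multicasting with Random Demands

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sender holding $m$ files serves $n$ users, each with a cache of $M$ files, over one shared link. Ji, Tulino, Llorca and Caire showed that random caching with coded multicasting is asymptotically order optimal when the demands are i.i.d. Zipf with parameter $\alpha\ne1$. We prove that random caching is order optimal demand by demand. For every scheme, with arbitrary coded placement, there is one caching distribution whose rate on every demand is at most $e$ times the rate of that scheme, averaged over relabelings of the users. This determines the minimum expected rate within a factor $e$ for all $n,m,M$ and all exchangeable demand laws, however correlated. For i.i.d. demands with arbitrary popularity, we also find the exact worst-case constant of Random LFU as the rate grows. It equals $2$.

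## I. Introduction

Caches at the users allow a single coded transmission to serve many different requests. The caches are filled before the requests are known, so their design rests on a model of the demands. Most guarantees assume either worst-case demands or a known number of users requesting independently from a known popularity distribution. In practice the number of active users varies, popularity is uncertain, and requests are correlated.

In [3], [4], Maddah-Ali and Niesen introduced coded caching for the shared link and proved order optimality for worst-case demands. In [5], they treated nonuniform i.i.d. demands by grouping files of similar popularity.

In [1], [2], Ji *et al.* proposed RAndom Popularity-based (RAP) caching, where each user stores a random fraction of each file, together with chromatic number index coding. They showed that the special case Random LFU, which caches the most popular files uniformly, is order optimal for Zipf demands with $\alpha\neq1$ as the system grows.

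In [6], Zhang *et al.* extended order optimality to every popularity distribution, with a large constant. Their conference version gives $87\bar R^*+2$, where $\bar R^*$ is the minimum expected rate. For uniform popularity, the factor was reduced to $4.7$ in [7], to $2.507$ in [8], and to $2.00884$ in [9]. All these average-rate guarantees assume i.i.d. demands.

In this paper we first remove the demand model. From an arbitrary scheme we extract a caching distribution that competes with it on all demands at once. The factor is $e$ with a new linear delivery scheme, and $2e$ with the delivery of [1]. To our knowledge, this is the first constant-factor characterization for general exchangeable demands.

We then return to i.i.d. demands. With linear delivery, Random LFU is within a factor $2+o(1)$ of optimal whenever $\bar R^*\to\infty$, for any popularity and any cache size. No delivery scheme can lower this constant.

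## II. Network Model and Problem Formulation

The library consists of independent uniform files $W_1,\dots,W_m$ of $F$ bits each. User $u$ stores an arbitrary function $Z_u$ of the library, of at most $MF$ bits, where $0<M\le m$. A demand is a vector $\mathbf d\in\{0,1,\dots,m\}^n$, where $d_u=0$ means that user $u$ is idle. We write $\mathcal D(\mathbf d)$ for the set of distinct requested files.

The sender broadcasts a codeword. Each user must recover its file from the codeword, its cache and $\mathbf d$. Common randomness, independent of files and demands, is allowed. A *scheme* is a sequence of such codes with $F\to\infty$ and vanishing error probability for every demand. Its rate $R(\mathbf d)$ is the upper limit of the expected codeword length divided by $F$.

Let $R^{\rm sym}(\mathbf d)$ be the average of $R$ over the $n!$ permutations of the entries of $\mathbf d$. Given a demand law, $\bar R^*$ is the infimum of $\mathbb E R(\mathbf d)$ over all schemes. The law is *exchangeable* if it is invariant under permutations of the users. In that case $\mathbb ER=\mathbb ER^{\rm sym}$.

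## III. Achievable Scheme

### A. Caching Placement Scheme

We use the RAP placement of [1]. Given a caching distribution $\mathbf p$, call $\mu_f=Mp_f\in[0,1]$ the *level* of file $f$, so that $\sum_f\mu_f=M$. Files are split into packets, whose number tends to infinity. Each user independently stores a uniformly random fraction $\mu_f$ of the packets of file $f$. Random LFU has $\mu_f=M/\widetilde m$ on the $\widetilde m\ge M$ most popular files, and $\mu_f=0$ elsewhere.

For a set $D$ of $K$ files, labeled so that $\mu_1\le\dots\le\mu_K$, define
$$\Psi(\mu,D)=\sum_{k=1}^K\prod_{l=1}^k(1-\mu_l).$$

### B. Coded Multicast Delivery

We achieve the rate $\Psi(\mu,\mathcal D(\mathbf d))$, however often each file is requested. For equal levels this is the rate of Yu *et al.* [10], whose cancellation identity we use. A similar product formula is known for unequal cache sizes [11]. The idea of letting a packet stand in for one cached by fewer users appears, for example, in [12].

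Fix a demand and label its files as above. Let $U_j$ be the set of users requesting file $j$, and put $V_j=U_j\cup\dots\cup U_K$. For $A\subseteq V$, write $P_\mu(A|V)=\mu^{|A|}(1-\mu)^{|V|-|A|}$.

Files of level $0$ are sent uncoded, and files of level $1$ need no transmission. Users may ignore cached packets according to public coin flips. Since $\Psi$ is continuous, we may therefore assume that the levels are rational and lie in $(0,1)$. We may also assume that a user in $U_i$ holds each packet of file $j$ with probability $\mu_{\min(i,j)}$.

The fraction of a file held by exactly a given set of users converges in probability to the corresponding product of probabilities. After sending $o(F)$ bits uncoded, we may take these fractions to be exact. Call such a library *regular*. Symbols belong to a sufficiently large field of characteristic $2$. Long files are handled by repeating a fixed code.

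**Lemma 1.** *Let $\Psi_{K+1}=0$ and $\Psi_j=(1-\mu_j)(1+\Psi_{j+1})$. Consider a regular library with files $j,\dots,K$, users $V_j$, and suitably divisible file length $N$. There is a linear map from this library to a table $(T_E)_{E\subseteq V_j}$ such that:*

1. *the block $T_E$ has $NP_{\mu_j}(E|V_j)(1-\mu_j)/\mu_j$ symbols;*
2. *each $u\in V_j$ decodes from its cache and the blocks with $E\ni u$;*
3. *the map has rank at most $\Psi_jN$.*

*Proof.* We use downward induction on $j$. Write $\mu=\mu_j$, $U=U_j$ and $V=V_{j+1}$.

First we convert the table for $V$ from level $\nu=\mu_{j+1}$ to level $\mu$. Encode its block $E$ by an MDS code of length $NP_\nu(E|V)(1-\mu)/\mu$. Distribute the coded symbols among the sets $C\subseteq E$ in the proportions $P_{\mu/\nu}(C|E)$. In total, a set $C\subseteq V$ receives $NP_\mu(C|V)(1-\mu)/\mu$ symbols. The sets containing a given $u\in E$ receive $NP_\nu(E|V)(1-\mu)/\nu$ coded symbols of block $E$, enough to recover it. The rank is unchanged. For $j=K$, take the converted table to be a single zero block of length $N(1-\mu)/\mu$.

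For $A\subseteq U$, consider the symbols of files $j+1,\dots,K$ whose holders in $U$ are exactly $A$. They form a regular library for $V$, of length $NP_\mu(A|U)$. Let $Q^A$ be its converted table. It lies in a subspace that depends only on $|A|$ and has dimension at most $\Psi_{j+1}NP_\mu(A|U)$.

Let $w_E$ be the part of file $j$ held by exactly $E\subseteq V_j$, and put $w^A=(w_{A\cup C})_{C\subseteq V}$. Define
$$T^A=(T_{A\cup C})_{C\subseteq V}=Q^A+\sum_{u\in A}w^{A-u}.$$
The block lengths of all terms agree, and they satisfy property 1.

A user $v\in V$ cancels the $w$ terms in all blocks with $C\ni v$, and then decodes each sublibrary. A user $u\in U$ can compute $Q^A$ for every $A\ni u$, and knows $w^{A-u'}$ for $u'\ne u$. It thus obtains every missing part $w^{A-u}$. This proves property 2.

Fix $u_0\in U$. For $A\not\ni u_0$, each $w$ term occurs twice in
$$T^A+\sum_{u\in A}T^{A-u+u_0}.$$
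This sum therefore lies in the subspace associated with $|A|$. These sums have total dimension at most $(1-\mu)\Psi_{j+1}N$. The blocks $T^A$ with $A\ni u_0$ have $(1-\mu)N$ symbols in total. Together they determine the table, which proves property 3. ∎

### C. Achievable Expected Rate

The sender transmits the coordinates of the table for $j=1$ in a basis of the image. The rate is $\Psi_1=\Psi(\mu,\mathcal D(\mathbf d))$. Put
$$\bar R_{\rm RAP}=\min_\mu\mathbb E\,\Psi(\mu,\mathcal D(\mathbf d)),$$
and let $\bar R_{\rm RLFU}$ be the same minimum over Random LFU placements.

Suppose file $f$ is requested with probability $a_f$, where $a_1\ge\dots\ge a_m$. The bound $\sum_{k=1}^K(1-\mu)^k\le(1-e^{-\mu K})/\mu$ and Jensen's inequality give, for every admissible $\widetilde m$,
$$\bar R_{\rm RLFU}\le\frac{\widetilde m}{M}(1-e^{-t})+\sum_{f>\widetilde m}a_f,\qquad t=\frac M{\widetilde m}\sum_{f\le\widetilde m}a_f\le M.\tag{1}$$

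The chromatic number delivery of [1] has rate at most $2\Psi$. To see this, give each packet of the $j$ least cached requested files its own color. Thin the other requested files to level $\mu_{j+1}$, and use the XORs of [4] as color classes. With $\mu_{K+1}=1$, this achieves
$$C=\min_{0\le j\le K}\left(j+1/\mu_{j+1}-1\right).$$
For $k<C+1$ we have $\mu_k\le1/(C+2-k)$. Hence
$$\Psi\ge\sum_{k\ge1}\Big(1-\frac k{C+1}\Big)_+\ge\frac C2.\tag{2}$$

## IV. Order Optimality

**Definition 1.** A family of schemes is *instance optimal with factor $\kappa$* if, for every scheme, some member of the family has rate at most $\kappa R^{\rm sym}(\mathbf d)$ for all $\mathbf d$ simultaneously.

**Theorem 1.** *For all $n,m,M$, RAP is instance optimal with factor $e$. That is, for every scheme there are levels $\mu$ such that*
$$\Psi(\mu,\mathcal D(\mathbf d))\le e\,R^{\rm sym}(\mathbf d)\qquad\text{for every }\mathbf d.$$
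*In particular, every exchangeable demand law satisfies*
$$\bar R^*\le\bar R_{\rm RAP}\le e\,\bar R^*.$$
*With chromatic number delivery, both statements hold with factor $2e$.*

**Theorem 2.** *Let the demands be i.i.d. with popularity distribution $\mathbf q$.*

*(a) Along every sequence of parameters $(n,m,M,\mathbf q)$ with $\bar R^*\to\infty$,*
$$\limsup\ \bar R_{\rm RLFU}/\bar R^*\le2.$$

*(b) Along some such sequence, Random LFU has expected rate at least $(2-o(1))\bar R^*$, for every $\widetilde m$ and every delivery scheme.*

### A. Entropy Inequalities

Fix a scheme. Entropies are conditioned on the common randomness, divided by $F$, and taken in the limit along a subsequence on which they converge. For a set $S$ of files and a uniformly random set $U$ of $k$ users, define
$$\rho_k(S)=\mathbb E_UH(W_S|Z_U),\qquad h_k(S)=\tfrac1k\,\mathbb E_UH(Z_U|W_S).$$
For $k>n$, put $\rho_k=\rho_n$ and $h_k=nh_n/k$. Then
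$$|S|-\rho_k(S)=k\,[h_k(\emptyset)-h_k(S)].\tag{3}$$
The function $\rho_k$ is submodular, and by (3) so is $h_k$. The increment $\rho_k(f|S)=\rho_k(S+f)-\rho_k(S)$ lies in $[0,1]$ and is nonincreasing in $k$.

Han's inequality [13] states that the average entropy per variable of a $k$-subset of random variables is nonincreasing in $k$. Applied conditionally on $W_S$, it gives
$$0\le h_{k+1}(S)\le h_k(S)\le M.\tag{4}$$

The next bound is the sequential decoding argument of [8], [9].

**Lemma 2.** *For distinct $f_1,\dots,f_s\in\mathcal D(\mathbf d)$,*
$$R^{\rm sym}(\mathbf d)\ge\sum_{k=1}^s\rho_k(f_k|\{f_1,\dots,f_{k-1}\}).$$

*Proof.* Let user $u_k$ request $f_k$, and let $X$ be the codeword. Write $Z^k$ and $W^k$ for the first $k$ of these caches and files. By Fano's inequality,
$$H(X|Z^{k-1},W^{k-1})\ge H(X|Z^k,W^{k-1})=H(W_{f_k}|Z^k,W^{k-1})+H(X|Z^k,W^k).$$
Sum over $k$ and average over permutations of the users. ∎

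### B. Extracting a Caching Distribution

The following lemma shows that any placement reveals no more than some random placement would if its caches never overlapped. For a single $k$, the argument is close to [7]. Combining different $k$ through Han's inequality follows the converse for priority encoding [14].

**Lemma 3.** *There are levels $\mu\in[0,1]^m$ with sum $M$ such that, for all $k\le n$ and all $S$,*
$$\rho_k(S)\ge|S|-k\sum_{f\in S}\mu_f.$$

*Proof.* Put $G_k(S)=h_k(\emptyset)-h_k(S)$. Consider minimizing $\sum_fc_f$ over $c\ge0$, subject to $\sum_{f\in S}c_f\ge G_k(S)$ for all $k,S$. We claim that the minimum is at most $M$. By linear programming duality, it suffices to prove
$$\sum_{k,S}\omega_{k,S}G_k(S)\le M$$
for all $\omega\ge0$ with $\sum_k\sum_{S\ni f}\omega_{k,S}\le1$ for every $f$.

The function $G_k$ is supermodular and vanishes at $\emptyset$. By Lovász's theorem [15], its extension
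$$\widehat G_k(x)=\int_0^\infty G_k(\{f:x_f>\theta\})\,d\theta$$
is concave on the nonnegative orthant. Being positively homogeneous, it is superadditive.

Let $x^k=\sum_{l\le k}\sum_S\omega_{l,S}\mathbf 1_S\in[0,1]^m$, and let $S_k^\theta=\{f:x^k_f>\theta\}$. Superadditivity gives
$$\sum_S\omega_{k,S}G_k(S)\le\widehat G_k(x^k)-\widehat G_k(x^{k-1})=\int_0^1[h_k(S^\theta_{k-1})-h_k(S^\theta_k)]\,d\theta.$$
By (4), the sum of the integrands over $k$ is at most $h_1(\emptyset)\le M$. This proves the claim.

By (3), an optimal $c$ satisfies the required inequality. So does $\min(c,1)$: apply the inequality to $\{f\in S:c_f\le1\}$ and use the monotonicity of $\rho_k$. Finally, increase the levels until they sum to $M$. ∎

### C. Proof of Theorem 1

Take $\mu$ from Lemma 3. Fix a demand with $\Psi>0$, and label its files so that $\mu_1\le\dots\le\mu_K$.

Append an empty dummy file $K+1$ of level $1$. The inequality of Lemma 3 still holds. So does Lemma 2, because deleting the dummy from a list only moves later files to earlier positions.

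*Step 1: a set of small total level.* Let $\sigma$ be the convex piecewise linear function with $\sigma(i)=\mu_1+\dots+\mu_i$. Let $J$ be the index of the first success in independent trials with probabilities $\mu_1,\dots,\mu_{K+1}$. Then
$$y:=\mathbb EJ=1+\Psi,\qquad\mathbb E\sigma(J)=\sum_l\mu_l\,\mathbb P(J\ge l)=1.$$
Jensen's inequality gives $\sigma(y)\le1$.

Put $j=\lceil y\rceil-1\in\{1,\dots,K\}$. Let $\ell$ be the affine function with slope $\mu_{j+1}$ and $\ell(y)=1$. Then $\sigma(i)\le\ell(i)$ for $i\in\{j,j+1\}$.

*Step 2: a greedy list.* Set $L_0=0$. For $1\le k\le j$, set $L_k=L_{k-1}+\varphi_k(y)$, where
$$\varphi_k(z)=\frac{k\ell(z)-L_{k-1}}{z-k+1}=k\mu_{j+1}+\frac{k\ell(k-1)-L_{k-1}}{z-k+1}.$$
Since $\ell(y)=1$, induction gives $L_k\ge0$ and
$$k-L_k=(y-k)A_k,\qquad A_k=\sum_{l=0}^{k-1}\frac1{y-l}.$$

Put $i_k=j+1$ if $L_{k-1}\le k\ell(k-1)$, and $i_k=j$ otherwise. In both cases $\varphi_k(i_k)\le\varphi_k(y)$. If $i_k=j+1$, then $\ell(k)\ge0$ and $L_k\le k\ell(k)\le(k+1)\ell(k)$. Hence the sequence $i_k$ is nondecreasing.

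Starting from $S_0=\emptyset$, choose $f_k\in\{1,\dots,i_k\}\setminus S_{k-1}$ to maximize $g_k=\rho_k(f_k|S_{k-1})$, and put $S_k=S_{k-1}+f_k$. Let $\lambda_k=k-\sum_{l\le k}g_l$.

Increments are nonincreasing in $k$, so $\rho_k(S_{k-1})\le k-1-\lambda_{k-1}$. Lemma 3 and submodularity now give
$$i_k-k\ell(i_k)\le\rho_k(\{1,\dots,i_k\})\le k-1-\lambda_{k-1}+(i_k-k+1)g_k.$$
Equivalently,
$$\lambda_k\le\lambda_{k-1}+\frac{k\ell(i_k)-\lambda_{k-1}}{i_k-k+1}.$$
The right side is nondecreasing in $\lambda_{k-1}$. By induction, $\lambda_k\le L_{k-1}+\varphi_k(i_k)\le L_k$. Lemma 2 yields
$$R^{\rm sym}(\mathbf d)\ge(y-s)A_s\qquad(1\le s\le j).\tag{5}$$

*Step 3: the choice of $s$.* The right side of (5) has the form familiar from the secretary problem. Let $c=1/(e-1)$. For $x>0$ and $0\le\xi\le\min(1,x)$, we claim that
$$(x+c)e^{-\xi/x}\le x+c-\xi.\tag{6}$$
For $z=\xi/x\in(0,1]$, this reads $c(1-e^{-z})\ge x(z-1+e^{-z})$. As $x\le1/z$, it suffices that
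$$c\ge\frac1{1-e^{-z}}-\frac1z.$$
The right side has derivative $z^{-2}-(2\sinh(z/2))^{-2}>0$ and equals $c$ at $z=1$. This proves (6).

Take the largest $s\le j$ with $A_s\le1$, and put $r=y-s$ and $\xi=r(1-A_s)$. Then $\xi\le r$. Also $\xi\le1$, because either $A_s+1/r>1$, or $s=j$ and $r\le1$.

Apply (6) successively to the pairs $(y,1),(y-1,1),\dots,(r+1,1)$ and $(r,\xi)$. Since $A_s+\xi/r=1$, we obtain
$$(y+c)/e\le rA_s+c.$$
Thus $\Psi=y-1\le e\,rA_s\le eR^{\rm sym}(\mathbf d)$.

Taking expectations gives the statement on exchangeable laws. The statement on chromatic number delivery follows from (2). ∎

### D. Proof of Theorem 2(a)

For a set $D$ of files, let $r(D)$ be the smaller of $|D|$ and $\min\{R^{\rm sym}(\mathbf d):\mathcal D(\mathbf d)\supseteq D\}$. The bound of Lemma 2 holds for $r(D)$ and any list in $D$.

We need one more inequality, which shows that a small rate forces the caches to be dependent. Its use of several shifted demands is in the spirit of the second converse in [9].

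**Lemma 4.** *If $S$ is a uniformly random subset of $D$ of size $k+4$, with $k\ge1$, then*
$$\mathbb Eh_k(S)\le M-5+\frac{5r(D)}k+\frac{10r(D)+16}{|D|}.$$

*Proof.* If $r(D)=|D|$, this follows from (4). Otherwise take a demand attaining $r(D)$, mark one requester of each file of $D$, and permute the users at random. Independently, label $D$ at random as $f_i$, with indices modulo $|D|$. Let $u_i$ be the marked requester of $f_i$.

For $1\le j\le5$, let $X_j$ be the codeword when each $u_i$ requests $f_{i+j}$ instead. Put $X^j=(X_1,\dots,X_j)$. Entropies below are computed for fixed choices and then averaged. In particular, $H(X_j)\le r(D)$.

By shift invariance,
$$\iota_j=I(W_{f_{i+j}};X^j|W_{f_{i+1}},\dots,W_{f_{i+j-1}})$$
does not depend on $i$. The files are independent, so conditioning on more of them can only increase this information. Hence any $l$ consecutive files have mutual information at least $(l-4)\iota_j$ with $X^j$.

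Taking all of $D$ and using $\iota_j\le1$ gives $\iota_j\le(jr(D)+4)/|D|$. Taking $S=\{f_2,\dots,f_{k+5}\}$ gives $H(X^5|W_S)\le5r(D)-k\iota_5$.

Now repeat the argument of Lemma 2 with the roles of caches and codewords exchanged. For $1\le i\le k$ it gives
$$H(Z_{u_i}|X^5,W_S)\le M-\sum_{j=1}^5(1-\iota_j).$$
The users $u_1,\dots,u_k$ form a uniform $k$-set independent of $S$. Therefore
$$k\,\mathbb Eh_k(S)\le H(X^5|W_S)+\sum_{i\le k}H(Z_{u_i}|X^5,W_S)\le5r(D)+k\Big(M-5+\sum_{j\le4}\iota_j\Big).$$
Substituting the bounds on $\iota_j$ completes the proof. ∎

*Step 1: independent requests.* Take a scheme of expected rate $R=\bar R^*+o(1)$. Note that $n\ge\bar R^*\to\infty$.

Let $N$ be Poisson with mean $n'=n-n^{2/3}$. Let $D$ be the set of files among the first $N$ terms of an i.i.d. request sequence. Files belong to $D$ independently, with probabilities $a_f=1-e^{-n'q_f}$, and
$$\mathbb Er(D)\le R+\mathbb E[N\mathbf 1_{N>n}]=R+o(1).$$
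Moreover, uniformly in $f$,
$$1-(1-q_f)^n\le(1+1/n)(1-e^{-nq_f})\le(1+o(1))a_f.$$
So (1) holds with these $a_f$, up to a factor $1+o(1)$.

*Step 2: a general lower bound.* This step extends the first converse of [9] to nonuniform popularity. For $0<w<1$, put
$$\beta=\frac{2w}{1+w^2},\qquad b_f=\min(a_f,\beta),\qquad B=\sum_fb_f.$$
All our choices will satisfy $M\beta\le1$ and $B\to\infty$.

Give the files independent uniform marks $\zeta_f\in[0,1]$. For $v\in[0,1]$, let
$$S_v=\{f\in D:\zeta_f\le vb_f/a_f\}.$$
Then $\mathbb P(f\in S_v)=vb_f$. With $k=k(v)=\lceil vB+B^{2/3}\rceil$, define
$$Y(v)=\mathbb Eh_k(S_v),\qquad\delta(v)=\sum_fb_f\,\mathbb E[h_k(S_v-f)-h_k(S_v+f)].$$

Between the jumps of $k$ we have $Y'=-\delta$. At a jump, $Y$ does not increase, by (4). Hence $Y\le\widetilde Y$, where $\widetilde Y(v)=M-\int_0^v\delta$.

Submodularity gives $\sum_{f\notin S}[h_k(S)-h_k(S+f)]\le h_k(S)$. Since $\mathbb P(f\notin S_v)=1-vb_f$, it follows that
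$$\delta(v)\le\frac{\beta\,Y(v)}{1-v\beta}.\tag{7}$$
So $\widetilde Y(v)/(1-v\beta)$ is nondecreasing. In particular, $\widetilde Y(v)\ge M(1-v\beta)$ and $\int_0^1\delta\le1$.

Apply Lemma 2 to the files in the order in which they enter $S_v$. File $f$ enters with density $b_f$, independently of the others. By Chebyshev's inequality, $\mathbb P(|S_v|\ge k(v))\le B^{-1/3}$. Using (3), we get
$$R\ge B-\int_0^1k(v)\delta(v)\,dv-o(B)=B\Big(1-\int_0^1v\,\delta(v)\,dv-o(1)\Big).$$

Let $\Gamma(v)=w$ for $v\le w$, and $\Gamma(v)=\beta(1-v^2)/(2(1-v\beta))$ for $v\ge w$. This function is continuous, is at most $w$, vanishes at $1$, and satisfies
$$-\Gamma'=\frac{\beta(v-\Gamma)_+}{1-v\beta}.$$
By (7),
$$v\delta\le\Gamma\delta-\Gamma'Y=-(\Gamma\widetilde Y)'+\Gamma'(\widetilde Y-Y).$$
Integration gives
$$R\ge B\Big(1-Mw+\int_0^1(-\Gamma')(\widetilde Y-Y)\,dv-o(1)\Big),\tag{8}$$
with a nonnegative integrand.

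*Step 3: small caches and growing caches.* Choose $\beta=\beta_0:=(1-e^{-M})/M$.

If at least $M$ files have $a_f\ge\beta_0$, cache exactly these files and use (1). Otherwise take $\widetilde m=\lceil M\rceil$, for which the cached files cost at most $\widetilde m-M<1$. In both cases
$$\bar R_{\rm RLFU}\le(1+o(1))B+1.\tag{9}$$
In particular, $B\to\infty$. By (8), it suffices to have $Mw\le1/2+o(1)$.

This holds for $M\le1/2$, since $w<1$. It also holds when $M\to\infty$. For $1/2\le M\le4.3$, the condition $Mw\le1/2$ is equivalent to $(e^M-1)/M^2\le4$. The left side is convex, and the inequality holds at both endpoints.

*Step 4: the remaining range.* Passing to subsequences, we may assume $4.3<M=O(1)$. For $\eta\in[0,1)$, put $w=(1-\eta)/(2M)$.

As $\eta$ increases, $\beta$ decreases to $0$. Cache the files with $a_f>\beta$, admitting them one at a time as $\beta$ passes $a_f$. The quantity $\sum_{f>\widetilde m}a_f-2\eta\widetilde m/M$ starts nonnegative, ends negative, and has bounded jumps. Stop where it is $O(1)$. Then $\widetilde m\to\infty$, since $\sum_fa_f\ge(1-o(1))\bar R^*$.

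Put $K=\sum_fa_f$, and take $t$ as in (1). We measure $R$, $B$, $K$ and $\bar R_{\rm RLFU}$ in units of $\widetilde m/M$, and omit $o(1)$ terms. Then
$$B=\frac{1-\eta}{1+w^2}+2\eta,\qquad K=t+2\eta,\qquad\bar R_{\rm RLFU}\le A:=1+2\eta-e^{-t}.$$
We must show $2R\ge A$, so we may assume $2R\le A$. We have
$$2B(1-Mw)=(1+\eta)B\ge A-wx,\qquad x:=w-\frac{\eta^2+e^{-t}}w.\tag{10}$$
If $x\le0$, then (8) finishes the proof. Suppose $x>0$. Then
$$e^{-t/2}<w<\tfrac1{8.6},\qquad\eta<w,\qquad t>4.3,\qquad2wt\le1,\qquad0.986\le B\le1+\eta.$$

Fix $v\in[0.9,1]$. With probability tending to one, $|D|$ is asymptotic to its mean and exceeds $k(v)+4$. The complementary event contributes $o(1)$ below, since $h_k\le M$.

Let $S'$ consist of the $k+4$ files of $D$ with the smallest marks. Given $D$, this is a uniform subset. Every file of $D$ with mark at most $v\beta$ lies in $S_v$, because $b_f\ge\beta a_f$. The number of such files is concentrated, so $\mathbb E|S'\setminus S_v|/k\le1-\beta K/B$.

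Since $h_k(S_v)\le h_k(S')+|S'\setminus S_v|/k$, Lemma 4 gives
$$Y(v)\le M-4-\frac{\beta K}B+\frac{10R}K+\frac{5R}{vB}.$$
The three fractions satisfy
$$\frac{\beta K}B\ge\frac{2wt}{(1+w^2)(1+\eta)}\ge2wt-0.12w-\eta,$$
$$\frac{10R}K\le\frac{5(1+2\eta)}{t+2\eta}\le\frac5t+1.8\eta,\qquad\frac{5R}B\le2.5(1+\eta)+0.3x.$$
The last bound uses (10). Also $\widetilde Y(v)\ge M-(1-\eta)v$. Since $\int_{0.9}^1v\,dv=0.095$, integration gives
$$\frac1{0.095}\int_{0.9}^1v(\widetilde Y-Y)\,dv\ge\Lambda:=0.41+(2t-0.12)w-\frac5t-4.5\eta-0.32x.$$

We claim that $\Lambda\ge2.78x$. Using $3.1\eta^2/w-4.5\eta\ge-1.64w$, we find
$$\Lambda-2.78x\ge0.41+(2t-4.9)w+\frac{3.1e^{-t}}w-\frac5t\ge0.41+(2t-1.8)e^{-t/2}-\frac5t.$$
The second inequality holds because the middle expression increases in $w$ for $w\ge e^{-t/2}$.

It remains to check that $G(t)=t(2t-1.8)e^{-t/2}\ge5-0.41t$ for $t\ge4.3$. For $t\ge12.2$ the right side is negative. The function $G$ is log-concave, so its minimum on an interval is at an endpoint. On each interval between consecutive points of the following table, that minimum exceeds the value of $5-0.41t$ at the left endpoint.

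| $t$ | 4.3 | 5 | 6 | 7 | 7.8 | 8.5 | 9.2 | 9.9 | 10.8 | 12.2 |
|---|---|---|---|---|---|---|---|---|---|---|
| $G(t)\ge$ | 3.40 | 3.36 | 3.04 | 2.57 | 2.17 | 1.84 | 1.53 | 1.26 | 0.96 | 0.61 |
| $5-0.41t\le$ | 3.24 | 2.95 | 2.54 | 2.13 | 1.81 | 1.52 | 1.23 | 0.95 | 0.58 | 0 |

This proves the claim.

On $[0.9,1]$ we have $\Gamma\le\beta v^2$, since $\beta<1/4$. Hence $-\Gamma'\ge\beta v$ there. Also $2B\beta\ge3.89w$. By (8) and (10),
$$2R\ge A-wx+(3.89)(0.095)(2.78)\,wx\ge A.\qquad∎$$

### E. Proof of Theorem 2(b)

Let $g\to\infty$ through the integers, and put $n=M=g^3$. Take $g^2$ popular files, which share probability $1-g^{-2}$ equally, and $g^4$ rare files of probability $g^{-6}$ each.

For a random placement, $\rho_k(f|S)=(1-\mu_f)^k$ whenever $f\notin S$. Random LFU caches the popular files at level $\mu=M/\widetilde m\ge1/(g+1)$. With probability $1-o(1)$, all of them are requested. Apply Lemma 2 to the popular files, followed by the requested uncached files. Under any delivery, the expected rate is at least
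$$(1-o(1))\Big(\sum_{k=1}^{g^2}(1-\mu)^k+\frac{m-\widetilde m}M\Big)=(1-o(1))\Big(\frac mM-1\Big)=(1-o(1))g.$$

For a better scheme we use an MDS placement, as in [16]. Cache the popular files entirely. Encode each rare file into $n$ pieces of size $1/L$, where $L=g+2$, so that any $L$ pieces determine it. User $u$ stores piece $u$ of each rare file. The memory used is $g^2+g^4/L\le M$.

The number $Q$ of users requesting rare files is binomial with mean $g$. Select $s=\min(Q,L)$ of them. For each selected pair $u,v$, send piece $v$ of the file requested by $u$, added to piece $u$ of the file requested by $v$. Each selected user then has $s$ pieces, and is sent $L-s$ more. This costs $s(2L-s-1)/(2L)\le L/2$.

Serve the remaining users uncoded. Then
$$\bar R^*\le L/2+\mathbb E(Q-L)_+\le g/2+1+\sqrt g.$$
Finally, (8) with $\beta=\beta_0$ shows that $\bar R^*\to\infty$ along this sequence. ∎

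## V. Discussions

Theorem 1 covers a random number of active users, a popularity distribution that is itself random, and any correlation that treats the users alike. Some symmetry is necessary. If $M=1$ and user $u$ always requests file $u$, the optimal rate is zero, which RAP cannot match for $n\ge2$.

For exchangeable demands, no bounded number of distinct levels is order optimal. In particular, Random LFU is not. Take an integer $M$ and $L$ disjoint blocks, where block $i$ has $N_i=(2M)^i$ files, and let $n=N_L$. With probability $\varepsilon/N_i$, where $\varepsilon$ normalizes, the files of block $i$ are requested by distinct random users and the other users are idle. Giving block $i$ the level $M/(LN_i)$ yields expected rate at most $\varepsilon L^2/M$.

In any random placement, the $(N_i/2)$-th smallest level of block $i$ is at most $2M/N_i$. The intervals $(1/N_i,2M/N_i]$ are disjoint. So with fewer than $L$ distinct levels, some block has $N_i/2$ files of level at most $1/N_i$. Lemma 2 then gives expected rate at least $\varepsilon/4$. The ratio $M/(4L^2)$ is unbounded.

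The Zipf parameter $\alpha=1$, excluded in [1], even allows the constant $1$. Suppose $\bar R^*\to\infty$ and $n(M+1)=o(m\log m)$, and write $a_f=1-e^{-z/f}$. At $\beta=\beta_0\ge1/(M+1)$, the files with $f\ge z/\beta_0$ give $B/z\to\infty$. Lowering $\beta$ to $\varepsilon\beta_0$ reduces $B$ by at most $z/\varepsilon$ and makes $Mw\le\varepsilon$. Since $\varepsilon>0$ is arbitrary, (8) and (9) give $\bar R_{\rm RLFU}/\bar R^*\to1$.

We have not determined the best factor in Theorem 1. It lies between $3/2$ and $e$. Indeed, for $n=m=2$ and $M=1$, the scheme of [3] has rate $1/2$, while Lemma 2 gives $(1-\mu_1)+\mu_1^2\ge3/4$ for every random placement on distinct requests. We also do not know whether the factor $2$ of Theorem 2 holds for RAP when $\bar R^*$ stays bounded. The exact value of $\bar R^*$ remains open.
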